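\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{prob}{Problem}

\title[Circles through vertices and ends]{Circles through prescribed vertices and ends of highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$n$-cyclable} if any $n$ or fewer of its vertices lie on a cycle. We prove that every $k$-connected $k$-regular graph, finite or infinite, is $n$-cyclable for all $n\le \frac{37}{36}k-1$. So the gain over Dirac's bound $n=k$ is linear in $k$. This is the right order, and improves the gain of $\lfloor\sqrt k/3\rfloor$ obtained by H\"aggkvist and Mader. In the same range of $n$ we characterize $n$-cyclability for all $k$-connected graphs. The circles can also be made to pass through prescribed ends in the Freudenthal compactification.
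\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a space and $P$ a subset. Following Gartside and Pitz \cite{GP}, the pair $(P,Y)$ is \emph{$n$-circle connected}, or \emph{$n$-cc}, if each set of at most $n$ points of $P$ lies on a simple closed curve in $Y$. When $Y$ is a graph and $P=Y$ there is little to say for $n\ge3$, since three points on the edges at a branch point lie on no circle. When $P$ is the vertex set we get a classical notion: a graph is \emph{$n$-cyclable} if any $n$ or fewer vertices lie on a cycle.

In \cite[Section~4.3]{GP} graph-like continua are built which are $n$-cc but not $(n+1)$-cc. The construction that works for every $n$ rests on an obstruction of toughness type: a circle cannot visit more than $s$ components of the complement of $s\ge1$ points. One would like to know how far such separators account for the absence of circles, and what can be proved when they are ruled out. We answer both questions for the vertices and ends of $k$-connected graphs, as long as the number of points is at most $(1+c)k$ for a fixed $c>0$.

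\subsection{Regular graphs}

Dirac \cite{Dirac} proved that $k$-connected graphs are $k$-cyclable for $k\ge 2$, and $K_{k,k+1}$ shows that this is sharp. The simplest way to exclude such examples is to assume $k$-regularity. Let $f(k)$ be the largest $n$ such that all finite $k$-connected $k$-regular graphs are $n$-cyclable.

The nine point theorem \cite{HMPT} and the Petersen graph give $f(3)=9$. Holton \cite{Holton} proved $f(k)\ge k+4$, and in 1999 H\"aggkvist and Mader \cite{HM} proved
\[
f(k)\ge k+\lfloor \sqrt k/3\rfloor .
\]
As far as we know this has remained the best bound for large $k$; see \cite{Gould} for a survey. The upper bounds are linear. Meredith's graphs \cite{Meredith} give $f(k)<10k$, and McCuaig and Rosenfeld \cite{MR} lowered the constant for even $k$. This left the order of $f(k)-k$ anywhere between $\sqrt k$ and $k$.

Our first main result, Theorem~\ref{thm_regular}, determines that order:
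\[
f(k)\ge \left\lfloor \tfrac{37}{36}k\right\rfloor-1, \qquad\text{and hence}\qquad f(k)-k=\Theta(k).
\]
The theorem holds for infinite graphs too. In Corollary~\ref{cor_ends} we deduce the same bound for circles through vertices and ends of the Freudenthal compactification. The constant has not been optimized, and our method does not find the true one.

\subsection{Separators}

For $k\ge3$, Watkins and Mesner \cite{WM} showed that a $k$-connected graph fails to be $(k+1)$-cyclable exactly when the deletion of some $k$ vertices leaves more than $k$ components. Kelmans and Lomonosov \cite{KL} described the obstructions for $k+2$ vertices, where counting components is no longer enough (Example~\ref{ex_net}).

Our second main result, Theorem~\ref{thm_char}, covers all $n\le\frac{37}{36}k-1$ at once. A $k$-connected graph is $n$-cyclable if and only if, after deleting any $s\ge1$ vertices, any $n$ of the remaining ones can be covered by at most $s$ disjoint paths. Corollary~\ref{cor_tough} adds that a failure is always accompanied by a separator which comes close to violating toughness. So in this range the necessary condition from \cite{GP} has an approximate converse, and an exact one once components are replaced by paths.

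Section~\ref{sec_2} analyses a smallest set of vertices lying on no cycle. Two of its steps are adapted from the study of Hamilton cycles: Lemma~\ref{lem_free} is the first step of Woodall's hopping argument \cite{Woodall}, carried out with fans, and the reversal used in Section~\ref{sec_3} is that of Moon and Moser \cite{MM}. The ingredient which we believe to be new is Lemma~\ref{lem_disjoint}. It uses minimality among \emph{all} vertex sets to give each prescribed vertex a private region. Section~\ref{sec_3} proves the characterization, and Section~\ref{sec_4} treats regular graphs and ends.

\section{Smallest Sets Lying on No Cycle}\label{sec_2}

The aim of this section is Proposition~\ref{prop_common}. It says that the vertices of a smallest set lying on no cycle sit in disjoint regions, all with nearly the same boundary.

\subsection{Fans and paths}

Graphs are simple and may be infinite. Paths and cycles are finite. For a vertex set $A$, its \emph{boundary} $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$.

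Let $W$ be a finite vertex set and $x\notin W$. A \emph{fan} from $x$ to $W$ is a set of paths from $x$ to $W$, its \emph{legs}, which are disjoint apart from $x$ and meet $W$ only in their last vertices, its \emph{tips}. An \emph{$X$-path} is a path joining two distinct vertices of $X$ with no interior vertex in $X$. We use three classical results.

\begin{itemize}
\item[(M)] \emph{Menger} (see \cite{Diestel}). The largest size of a fan from $x$ to $W$ equals the least size of a set, not containing $x$, which meets all paths from $x$ to $W$. In a $k$-connected graph this number is at least $k$ if $|W|\ge k$.
\item[(P)] \emph{Perfect} \cite{Perfect}. If $I$ and $I'$ are the tip sets of two fans from $x$ to $W$ and $|I|<|I'|$, then $I\cup\{v\}$ is the tip set of such a fan for some $v\in I'\setminus I$.
\item[(G)] \emph{Gallai} \cite{Gallai}. Let $X$ be a finite set of vertices of a graph $H$, and $\nu$ the largest number of disjoint $X$-paths. There is a vertex set $U$ with
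\[
|U|+\sum_K\left\lfloor |K\cap X|/2\right\rfloor\le\nu,
\]
where $K$ runs over the components of $H-U$.
\end{itemize}

Statement (G) passes from finite to infinite graphs by compactness. For a finite subgraph $H'\supseteq X$, consider the sets $U\subseteq V(H)$ satisfying the inequality with the components of $H'-U$. They form a non-empty closed subset of $2^{V(H)}$ which shrinks as $H'$ grows, and any $U$ in the intersection will do.

\subsection{Tight regions}

For the rest of this section, and in Section~\ref{sub_cover}, let $G$ be a $k$-connected graph, $k\ge2$, and let $X$ be a finite set of vertices lying on no cycle, \emph{of least possible size $m$}. Thus every set of $m-1$ vertices of $G$ lies on a cycle. By Dirac's theorem $m=k+r$ with $r\ge1$. We assume
\begin{equation}\label{eq_range}
k\ge 36(r+1).
\end{equation}

The vertices of $X$ are \emph{terminals}. A \emph{system} is either a cycle through at least two terminals, or a disjoint union of paths, possibly trivial, whose endpoints are terminals. The $X$-paths contained in a system are its \emph{segments}. Suppose a terminal $x$ is not on the system $Q$, and a fan from $x$ to $V(Q)$ has two tips on one segment. Then we can \emph{insert} $x$, replacing the part of the segment between these tips by the two legs. No terminal is lost in doing so.

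A \emph{region of $x\in X$} is a vertex set $A$ with $A\cap X=\{x\}$. There are at least $k$ other terminals, so $k$-connectedness gives $|N(A)|\ge k$. For a finite set $S$ of non-terminals, define the \emph{weight}
\[
w_S(A)=|N(A)|+|N(A)\setminus S|.
\]
So a boundary vertex counts once if it is in $S$, and twice otherwise. When the weight is finite, $|N(A)|\ge k$ implies
\begin{equation}\label{eq_weight}
|N(A)\setminus S|\le w_S(A)-k \qquad\text{and}\qquad |N(A)\cap S|\ge 2k-w_S(A).
\end{equation}

A region of finite weight is \emph{$S$-tight} if every region properly contained in it has larger weight. It is \emph{tight} if it is $S$-tight for some $S$. Every region of finite weight contains an $S$-tight region of no larger weight: among its subregions of least weight, take one that is minimal under inclusion. (Zorn's Lemma applies, because any finitely many boundary vertices of the intersection of a chain lie in the boundary of one member.)

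\begin{lemma}\label{lem_through}
A tight region $A$ of $x$ is connected, and any two distinct $u,v\in N(A)$ are joined by a path through $x$ whose interior lies in $A$.
\end{lemma}

\begin{proof}
The component of $x$ in $G[A]$ is a region with boundary inside $N(A)$, so it equals $A$. If the path does not exist, then by (M) a single vertex $t\ne x$ meets all paths from $x$ to $\{u,v\}$ in $G[A\cup\{u,v\}]$. As $A$ is connected, $t\in A$. The component of $x$ in $G[A]-t$ is a smaller region. Its boundary has lost $u$ and $v$ and gained at most $t$, so its weight is no larger. This contradicts tightness.
\end{proof}

Let $A$ be a region of $x$, and $Q$ a system not containing $x$. A \emph{pass} of $Q$ through $A$ is a maximal non-trivial subpath of a segment, each of whose edges has an endpoint in $A$. Every vertex of $Q$ in $A$ lies on a pass. The two endpoints of a pass are in $N(A)$. A vertex lies on at most two passes, and on two only if it is a terminal. A \emph{detour} is a fan of size two from $x$ to $V(Q)$, with both tips on one pass and all other vertices in $A$. We can insert $x$ along any detour.

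\begin{lemma}\label{lem_absorb}
Let $A$ be a tight region of $x$. Every system which avoids $x$ but meets $A$ has a detour.
\end{lemma}

\begin{proof}
Let $A$ be $S$-tight. Suppose the system has $p$ passes, covering the vertex set $W$, and no detour. Then every fan from $x$ to $W$ in $G[A\cup W]$ has at most $p$ legs. By (M), some set $Z\not\ni x$ of at most $p$ vertices meets all paths from $x$ to $W$ in this graph.

Let $A'$ be the component of $x$ in $G[A]-Z$. It avoids $W$, so $A'\ne A$, and
\[
N(A')\subseteq Z\cup(N(A)\setminus W).
\]
The set $Z$ contributes at most $2p$ to the weight. The endpoints of the passes lie in $N(A)\cap W$ and contribute at least $2p$ to $w_S(A)$, since a vertex shared by two passes is a terminal and counts twice. Hence $w_S(A')\le w_S(A)$, a contradiction.
\end{proof}

In the next lemma the two regions may be tight for different sets $S$.

\begin{lemma}\label{lem_disjoint}
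Tight regions of distinct terminals are disjoint.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be tight regions of $x\ne x'$, and suppose $b\in A\cap A'$. The set $(X\setminus\{x,x'\})\cup\{b\}$ has $m-1$ elements, so it lies on a cycle $C$. If $C$ contains one of $x,x'$, it either contains the other or the other can be inserted by Lemma~\ref{lem_absorb}. As $X$ lies on no cycle, $C$ contains neither.

Both $x$ and $x'$ have detours. Among all of these, choose one for which the subpath $I$ of the pass between the two tips is shortest. We may assume it belongs to $x$, and we insert $x$ along it. If the new cycle met $A'$, we could insert $x'$ too. Therefore all vertices of $C$ in $A'$ are interior vertices of $I$, and so all passes of $C$ through $A'$ are contained in $I$.

By the choice of $I$, a detour of $x'$ has the two endpoints of $I$ as its tips, and $I$ is a pass through $A'$. Since $A'$ is connected, it contains a path from $x'$ to $V(C)$, which ends in the interior of $I$. Apply (P) to this path and the detour, in their union. We obtain a detour of $x'$ with one tip in the interior of $I$ and the other at an endpoint of $I$. This contradicts the choice of $I$.
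\end{proof}

\subsection{Free terminals}

A \emph{configuration} $\gamma=(x,C,F)$ consists of a terminal $x$, a cycle $C$ through $X\setminus\{x\}$, and a fan $F$ of size $k$ from $x$ to $V(C)$. By the minimality of $X$ and (M), there is one for each $x$. No segment of $C$ contains two tips of $F$, as otherwise $x$ could be inserted.

Write $S_\gamma$ for the set of tips of $F$ which are not terminals, so that $|S_\gamma|\le k$. A terminal on $C$ is \emph{free} if both segments at it contain a vertex of $S_\gamma$. Write $Y_\gamma$ for the set of free terminals.

\begin{lemma}\label{lem_free}
\ 
\begin{enumerate}
\item[(a)] For each configuration $\gamma$ we have $|X\setminus Y_\gamma|\le 3r-2$.
\item[(b)] Each $y\in Y_\gamma$ has a region $D$, disjoint from $S_\gamma$, with $|N(D)\setminus S_\gamma|\le r+1$.
\item[(c)] Every terminal is free in some configuration.
\end{enumerate}
\end{lemma}

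\begin{proof}
Let $\gamma=(x,C,F)$, let $E$ be the set of tips of $F$, and put $j=|E\cap X|$. Call a segment of $C$ \emph{empty} if it avoids $E$. There are $m-1$ segments, of which $k+j$ meet $E$. So $r-1-j$ are empty, and in particular $j\le r-1$.

\emph{For (a):} A terminal on $C$ which is not free lies in $E$, is next to a terminal in $E$, or is an endpoint of an empty segment. There are at most $3j+2(r-1-j)\le 3r-3$ of these, and we add one for $x$.

\emph{For (b):} Let $a,b\in S_\gamma$ be the tips on the two segments at $y$. Let $R$ be the subpath of $C$ from $a$ to $b$ whose only terminal is $y$, and let $P$ be the other path in $C$ from $b$ to $a$. Put $W=V(P)\cup V(F)$. Let $C'$ be the cycle formed by $P$ and the legs of $F$ to $a$ and $b$. It contains $X\setminus\{y\}$. The two halves of $R$ form a fan from $y$ to $W$ with tips $a$ and $b$.

\smallskip
\textbf{Claim:} \emph{Let $F'$ be a fan from $y$ to $W$ having $a$ and $b$ among its tips. Then all its tips lie on $P$. Those outside $E$ lie on empty segments, at most one on each.}
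\smallskip

Suppose a tip $v$ of $F'$ lies in $V(F)\setminus E$. By symmetry between $a$ and $b$, we may assume that $v=x$ or $v$ is not on the leg of $F$ to $a$. Go along $F$ from $a$ to $x$ and on to $v$, then along $F'$ to $y$ and on to $b$, and return along $P$. This is a cycle through $X$, which is impossible.

Next suppose a tip $v\notin E$ lies on the same segment of $C$ as some $e\in E$. Name $e,v$ as $g,h$ in the order in which they occur on $P$, starting from $b$. Delete the part of $P$ strictly between $g$ and $h$; it contains no terminal. Now join $g$ to $a$ and $h$ to $b$. For the connection which starts at $e$, use two legs of $F$. For the one which starts at $v$, use two legs of $F'$. Again we get a cycle through $X$. This includes the cases $e=g=b$ and $e=h=a$.

Finally, two tips on one empty segment would allow $y$ to be inserted into $C'$. This proves the claim.
\smallskip

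By the claim, $F'$ has at most $j+(r-1-j)=r-1$ tips outside $S_\gamma$. Consider any fan of size $t\ge2$ from $y$ to $X\setminus\{y\}$ in $G-S_\gamma$, and stop each leg at its first vertex in $W$. By (P), some fan from $y$ to $W$ has as its tips $a$, $b$ and $t-2$ of the vertices so obtained. Hence $t\le r+1$. By (M), there is a set $Z\not\ni y$ of at most $r+1$ vertices meeting all paths from $y$ to $X\setminus\{y\}$ in $G-S_\gamma$. Let $D$ be the component of $y$ in $G-S_\gamma-Z$.

\emph{For (c):} Given $x$, take a configuration $(x,C,F)$. By (a) it has a free terminal $y$, and we keep the notation above. By (M) and (P) there is a fan $F'$ of size $k$ from $y$ to $W$ with $a$ and $b$ among its tips. By the claim it is a fan to $V(C')$. In the configuration $(y,C',F')$ the terminal $x$ is free, as witnessed by $a$ and $b$.
\end{proof}

\subsection{A common boundary}

\begin{lemma}\label{lem_close}
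Any two configurations $\gamma,\delta$ satisfy $|S_\gamma\cap S_\delta|\ge k-4r-6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_free}(b), each $y\in Y_\gamma\cap Y_\delta$ has an $S_\gamma$-tight region $A_y$ with $w_{S_\gamma}(A_y)\le k+2r+2$. By \eqref{eq_weight}, $|N(A_y)\setminus S_\gamma|\le 2r+2$. Define $A_y'$ in the same way for $\delta$.

The sets $A_y\cup A'_y$ are pairwise disjoint by Lemma~\ref{lem_disjoint}. There are at least $m-2(3r-2)>2k/3$ of them, and $|S_\gamma\cup S_\delta|\le 2k$. So we can choose $y$ for which $A_y\cup A_y'$ contains at most two vertices of $S_\gamma\cup S_\delta$.

The region $A_y\cap A'_y$ has at least $k$ boundary vertices. Each is one of these two, or lies in $S_\gamma\cap S_\delta$, in $N(A_y)\setminus S_\gamma$, or in $N(A'_y)\setminus S_\delta$. Thus $k\le 2+|S_\gamma\cap S_\delta|+2(2r+2)$.
\end{proof}

\begin{prop}\label{prop_common}
There are a set $S$ of non-terminals and pairwise disjoint tight regions $A_x$, for $x\in X$, all avoiding $S$, such that:
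\begin{enumerate}
\item[(i)] $k-4r-4\le|S|\le k$;
\item[(ii)] $w_S(A_x)\le k+10r+12$ for every $x$;
\item[(iii)] $|S\setminus N(A_x)|\le 6r+8$ for every $x$;
\item[(iv)] each vertex of $S$ lies in $N(A_x)$ for more than $16r+16$ terminals $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a configuration $\gamma$, and write $S_0=S_\gamma$, $Y_0=Y_\gamma$ and $M=|Y_0|$. By Lemma~\ref{lem_free}(a) and \eqref{eq_range},
\[
M/2\ge (k-2r+2)/2>16r+16.
\]

For $y\in Y_0$, let $A_y$ be an $S_0$-tight subregion of the region from Lemma~\ref{lem_free}(b). It avoids $S_0$, and $w_{S_0}(A_y)\le k+2r+2$.

Any other terminal $x$ is free in some configuration $\delta$. The region $D$ which Lemma~\ref{lem_free}(b) gives for $x$ and $\delta$ satisfies, by Lemma~\ref{lem_close},
\[
w_{S_0}(D)\le |S_\delta|+|S_\delta\setminus S_0|+2(r+1)\le k+6r+8.
\]
Let $A_x$ be an $S_0$-tight subregion of $D$. All the regions chosen are disjoint by Lemma~\ref{lem_disjoint}. By \eqref{eq_weight}, for every terminal $x$,
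\begin{equation}\label{eq_six}
|N(A_x)\setminus S_0|\le 6r+8\qquad\text{and}\qquad |S_0\setminus N(A_x)|\le 6r+8.
\end{equation}

Let $S$ consist of those vertices of $S_0$ which lie in $N(A_y)$ for at least $M/2$ of the terminals $y\in Y_0$. Then (iii) and (iv) hold. For $y\in Y_0$ we have $|N(A_y)\cap S_0|\ge k-2r-2$ by \eqref{eq_weight}. Counting these incidences gives
\[
M(k-2r-2)\le |S|M+(k-|S|)M/2,
\]
which is (i). In particular $|S_0\setminus S|\le 4r+4$, and (ii) follows from $w_S(A_x)\le w_{S_0}(A_x)+|S_0\setminus S|$.

Finally, suppose $v\in S\cap A_x$. Then $x\notin Y_0$, and $v$ has a neighbour in each of at least $M/2$ regions $A_y$ with $y\in Y_0$. These neighbours are distinct vertices of $N(A_x)\setminus S_0$, contrary to \eqref{eq_six}.
\end{proof}

\section{From Paths to Cycles}\label{sec_3}

In this section we show that the set $S$ just found certifies that $X$ lies on no cycle. The characterization follows.

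\subsection{Closing up a path cover}\label{sub_cover}

Let $S$ and the regions $A_x$ be as in Proposition~\ref{prop_common}, and put $s=|S|$. Note that $0<m-s\le 5r+4$.

\begin{prop}\label{prop_cover}
The set $X$ cannot be covered by at most $s$ disjoint paths in $G-S$.
\end{prop}

\begin{proof}
Suppose it can. After trimming the paths and splitting them at segments, we get a system $\mathcal P$ of exactly $s$ paths in $G-S$ which covers $X$. Call an edge \emph{outer} if its endpoints do not lie in a common region $A_x$. Every segment has an outer edge. Choose $\mathcal P$ with the fewest outer edges.

\smallskip
\textbf{Claim:} \emph{If $y$ is an endpoint of a path of $\mathcal P$, then no segment avoiding $y$ meets $A_y$.}
\smallskip

Suppose one does. Delete $y$, together with the edges and interior of the segment at $y$ if there is one. By Lemma~\ref{lem_absorb} we can insert $y$ again along a detour, and we stay in $G-S$ because $A_y$ avoids $S$.

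The insertion does not increase the number of outer edges. Indeed, the detour has one outer edge for each tip outside $A_y$, and the subpath it replaces had its own outer edge at each such tip. If the path of $y$ was non-trivial, we now have $s$ paths and fewer outer edges. If it was trivial, we have $s-1$ paths, and splitting one of them at a segment again gives $s$ paths and fewer outer edges. This proves the claim.
\smallskip

An \emph{arrangement} is a cyclic sequence $v_1,P_1,v_2,P_2,\dots,v_s,P_s$ which lists the vertices of $S$ and the paths of $\mathcal P$, each path with a direction. It has $2s$ \emph{contacts} $(v,y)$, where $v\in S$ is next to the endpoint $y$ of a path. A trivial path has two contacts. A contact is \emph{good} if $v\in N(A_y)$. Choose an arrangement with as many good contacts as possible.

Suppose some contact is not good. By symmetry it is $(v_1,z)$, where $z$ is the last vertex of $P_s$. The non-trivial paths of $\mathcal P$ contain at most $2(m-s)\le 10r+8$ terminals. So by (iv) there are more than $6r+8$ indices $i$ for which $P_i$ is a single terminal $y$ with $v_1\in N(A_y)$. By (iii), one of these indices has $v_i\in N(A_z)$. Necessarily $1<i<s$. Reverse the portion from $P_i$ to $P_s$, to get
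\[
v_1,P_1,\dots,P_{i-1},\,v_i,P_s^{-1},v_s,\dots,P_{i+1}^{-1},v_{i+1},P_i .
\]
This replaces the contacts $(v_1,z)$ and $(v_i,y)$ by the good contacts $(v_i,z)$ and $(v_1,y)$, and changes no others. That contradicts our choice. So all contacts are good.

We now realize the contacts one at a time. For a trivial path $y$, use Lemma~\ref{lem_through} to join its two contact vertices through $y$ inside $A_y$. For an endpoint $y$ of a non-trivial path, with contact vertex $v$, follow the segment from $y$ to its last vertex in $A_y$, and let $u\in N(A_y)$ be the next vertex. Replace the part from $y$ to $u$ by a path from $v$ through $y$ to $u$ with interior in $A_y$.

The regions are disjoint and avoid $S$. Together with the claim, this shows that each new piece meets the rest only in its endpoints. The result is a cycle through $X$, a contradiction.
\end{proof}

Let $\nu$ be the largest number of disjoint $X$-paths in $G-S$. These paths and the remaining terminals cover $X$ by $m-\nu$ paths. So $\nu\le m-1-s$. Applying (G) in $G-S$ gives the following.

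\begin{cor}\label{cor_gallai}
There is a set $U\subseteq V(G)\setminus S$ such that
\[
|U|+q\le m-1-s\le 5r+3,\qquad\text{where}\quad q=\sum_K\left\lfloor |K\cap X|/2\right\rfloor
\]
and $K$ runs over the components of $G-S-U$.
\end{cor}

\subsection{The characterization}

\begin{theorem}\label{thm_char}
Let $G$ be a $k$-connected graph, $k\ge2$, and let $n\le \frac{37}{36}k-1$. The following are equivalent:

(1) $G$ is $n$-cyclable;

(2) for every finite non-empty $S\subseteq V(G)$, any $n$ or fewer vertices of $G-S$ can be covered by at most $|S|$ disjoint paths in $G-S$.
\end{theorem}

\begin{proof}
For (1) $\Rightarrow$ (2), take a cycle through the vertices and delete $S$ from it, or delete an edge if it avoids $S$. If (1) fails, a smallest set lying on no cycle has size $k+r\le n$, so \eqref{eq_range} holds. Then (2) fails by Proposition~\ref{prop_cover}.
\end{proof}

\begin{cor}\label{cor_tough}
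Let $1\le r\le k/36-1$. If a $k$-connected graph is not $(k+r)$-cyclable, then it has a set of fewer than $k+r$ vertices whose deletion leaves at least $k-9r-6$ components.
\end{cor}

\begin{proof}
The conclusion only becomes stronger when $r$ decreases, so we may assume that $m=k+r$ is the least size of a set lying on no cycle. The set $S\cup U$ from Corollary~\ref{cor_gallai} has at most $m-1$ elements. At least $m-|U|-2q\ge m-2(5r+3)$ components of its complement contain a terminal.
\end{proof}

The paths in Theorem~\ref{thm_char} cannot be replaced by components, as an obstruction of the type studied in \cite{KL} shows.

\begin{exam}\label{ex_net}
For $k\ge2$ there is a $k$-connected $1$-tough graph which is not $(k+2)$-cyclable.
\end{exam}

\begin{proof}[Construction]
Let $H$ consist of $k-1$ isolated vertices and a triangle with a pendant edge at each corner. Join every vertex of $H$ to every vertex of a new $K_k$. Every separator contains this $K_k$, and deleting it together with $t$ further vertices leaves at most $k+t$ components. But it takes $k+1$ paths in $H$ to cover the isolated vertices and the three leaves.
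\end{proof}

\section{Regular Graphs, and Their Freudenthal Compactification}\label{sec_4}

We now count the edges at the separator from Corollary~\ref{cor_gallai}, and then pass from vertices to ends.

\subsection{Regular graphs}

\begin{theorem}\label{thm_regular}
Let $G$ be a $k$-connected $k$-regular graph, finite or infinite, with $k\ge2$. Then $G$ is $n$-cyclable for every $n\le\frac{37}{36}k-1$.
\end{theorem}

\begin{proof}
Suppose not, and let $X$ be a smallest set lying on no cycle. Then \eqref{eq_range} holds. Take $S$ and the regions $A_x$ from Proposition~\ref{prop_common}, and $U$ and $q$ from Corollary~\ref{cor_gallai}. Put
\[
\theta=10r+12,\qquad J=U\cap X,\qquad T=S\cup(U\setminus X).
\]
Then $3\theta\le k$ and
\begin{equation}\label{eq_budget}
|T|+|J|+q\le m-1.
\end{equation}

Let $X_1$ be the set of terminals $y$ which are the only terminal in their component $K_y$ of $G-S-U$. Let $X_2=X\setminus(X_1\cup J)$, so that $|X_2|\le 3q$. For a set $B$ disjoint from $T$, write $e(B)$ for the number of edges between $B$ and $T$.

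For $y\in X_1$ let $B_y$ be a $T$-tight subregion of $K_y$. For $x\in X_2\cup J$ let $B_x$ be a $T$-tight subregion of $A_x\setminus T$. These regions are connected and pairwise disjoint, by Lemmas~\ref{lem_through} and~\ref{lem_disjoint}. For $x\in X_2$, the region $B_x$ avoids $S\cup U$, so it lies in the component of $x$ and meets no $K_y$.

For $x\in X_2\cup J$ we have $w_T(B_x)\le w_S(A_x)+|A_x\cap T|$. By \eqref{eq_weight} and Proposition~\ref{prop_common}(ii),
\begin{equation}\label{eq_x}
e(B_x)\ge k-\theta-|A_x\cap T|.
\end{equation}
The sets $A_x\cap T$ are disjoint subsets of $U$.

For $y\in X_1$ put $\tau_y=|N(K_y)\cap J|$. Since $N(K_y)\subseteq T\cup J$, we have $w_T(B_y)\le w_T(K_y)\le e(K_y)+2\tau_y$. By \eqref{eq_weight},
\begin{equation}\label{eq_y}
e(K_y)+e(B_y)\ge 2k-2\tau_y .
\end{equation}

If $x\in J$ has a neighbour in $K_y$, then a path from $x$ through $K_y$ to $y$ has to leave $A_x$. So $K_y$ contains a vertex of $N(A_x)\setminus S$. There are at most $\theta$ such vertices, by \eqref{eq_weight} and Proposition~\ref{prop_common}(ii). Therefore
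\begin{equation}\label{eq_tau}
\sum_{y\in X_1}\tau_y\le\theta|J|.
\end{equation}

Now consider
\[
\Sigma=\sum_{y\in X_1}\bigl(e(K_y)+e(B_y)\bigr)+2\sum_{x\in X_2}e(B_x)+\sum_{x\in J}e(B_x).
\]
Each edge leaving $T$ is counted at most twice, so regularity gives $\Sigma\le 2k|T|$. On the other hand, \eqref{eq_x}, \eqref{eq_y} and \eqref{eq_tau} give
\begin{align*}
\Sigma&\ge 2k|X_1|-2\theta|J|+(k-\theta)(2|X_2|+|J|)-2|U|\\
&=2km-2\theta|X_2|-(k+3\theta)|J|-2|U|\\
&\ge 2k(m-q-|J|)-2|U|\\
&\ge 2k(|T|+1)-2|U|,
\end{align*}
where the last step is \eqref{eq_budget}. Hence $|U|\ge k$. But $|U|\le 5r+3<k$.
\end{proof}

\subsection{Circles through ends}

Let $G$ be connected and locally finite, with end set $\Omega$ and Freudenthal compactification $FG=G\cup\Omega$; see \cite[Chapter~8]{Diestel}. Gartside and Pitz \cite[Section~2.2]{GP} showed that $n$-arc connectedness passes between $G$ and $FG$. We need a similar transfer for cyclability.

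\begin{prop}\label{prop_ends}
If a connected locally finite graph $G$ is $n$-cyclable, $n\ge2$, then $(V(G)\cup\Omega,FG)$ is $n$-cc.
\end{prop}

\begin{proof}
We may assume that at least two points are given. Choose a finite non-empty vertex set $Z$ which contains the given vertices and their neighbours, and for which the given ends live in distinct components of $G-Z$.

For a given end $\omega$, let $T_\omega$ be a smallest vertex set meeting all rays of $\omega$ that start in $Z$. Let $D_\omega$ be the component of $G-T_\omega$ in which $\omega$ lives. Then $T_\omega=N(D_\omega)$ and $D_\omega$ avoids $Z$.

There are disjoint rays of $\omega$, one from each vertex of $T_\omega$, which otherwise lie in $D_\omega$. To see this, repeat the choice of $T_\omega$ with ever larger finite sets in place of $Z$. Let these sets exhaust $V(G)$, each containing the previous separator and its neighbours. By minimality and Menger's theorem, each separator is linked by disjoint paths into the next one. Concatenate these paths.

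Take a cycle $C$ through the given vertices and one vertex of each $D_\omega$. For a fixed $\omega$, suppose $C$ has $p$ subpaths with both endpoints in $T_\omega$ and non-empty interior in $D_\omega$. Some vertex of $C$ lies outside $D_\omega\cup T_\omega$, so these subpaths have at least $p+1$ endpoints between them. Each ray starting at such an endpoint has a last vertex on $C$, and that vertex lies on one of the $p$ subpaths. So two rays leave $C$ from the same subpath. Replace the piece between their last vertices by the two tails together with $\omega$.

This changes $C$ only within $D_\omega$ and the edges incident with it. Doing so for every given end yields the required circle.
\end{proof}

\begin{cor}\label{cor_ends}
If $G$ is $k$-connected and $k$-regular, $k\ge2$, then any $\lfloor\frac{37}{36}k\rfloor-1$ vertices or ends of $G$ lie on a circle in $FG$.
\end{cor}

Two questions remain. The count in Lemma~\ref{lem_free} produces free terminals, when no tip is a terminal, for all $m\le 2k$, while our later steps need $m$ close to $k$. So $2k$ is the natural next target. We make no claim of originality for this question.

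\begin{prob}
Is $f(k)\ge 2k$? More generally, determine the asymptotic behaviour of $f(k)/k$.
\end{prob}

Our proof also does not cover general graph-like continua. Their finite approximations need not be $k$-connected at every vertex, and Lemma~\ref{lem_disjoint} requires $X$ to be chosen from among all vertices.

\begin{prob}
Does Theorem~\ref{thm_regular} hold for the vertices of a graph-like continuum in which every vertex has order $k$, and no two vertices are separated by fewer than $k$ points?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{Dirac} G.~A.~Dirac, In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen, \emph{Math. Nachr.} 22 (1960), 61--85.

\bibitem{Gallai} T.~Gallai, Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 12 (1961), 131--173.

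\bibitem{GP} P.~Gartside and M.~Pitz, $n$-arc and $n$-circle connected graph-like spaces, arXiv:1807.02094.

\bibitem{Gould} R.~J.~Gould, A look at cycles containing specified elements of a graph, \emph{Discrete Math.} 309 (2009), 6299--6311.

\bibitem{HM} R.~H\"aggkvist and W.~Mader, Circuits through prescribed vertices in $k$-connected $k$-regular graphs, \emph{J. Graph Theory} 30 (1999).

\bibitem{Holton} D.~A.~Holton, Cycles through specified vertices in $k$-connected regular graphs, \emph{Ars Combin.} 13 (1982), 129--143.

\bibitem{HMPT} D.~A.~Holton, B.~D.~McKay, M.~D.~Plummer and C.~Thomassen, A nine point theorem for 3-connected graphs, \emph{Combinatorica} 2 (1982), 53--62.

\bibitem{KL} A.~K.~Kelmans and M.~V.~Lomonosov, When $m$ vertices in a $k$-connected graph cannot be walked round along a simple cycle, \emph{Discrete Math.} 38 (1982), 317--322.

\bibitem{MR} W.~D.~McCuaig and M.~Rosenfeld, Cyclability of $r$-regular $r$-connected graphs, \emph{Bull. Austral. Math. Soc.} 29 (1984), 1--11.

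\bibitem{Meredith} G.~H.~J.~Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, \emph{J. Combin. Theory Ser. B} 14 (1973), 55--60.

\bibitem{MM} J.~Moon and L.~Moser, On Hamiltonian bipartite graphs, \emph{Israel J. Math.} 1 (1963), 163--165.

\bibitem{Perfect} H.~Perfect, Applications of Menger's graph theorem, \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{WM} M.~E.~Watkins and D.~M.~Mesner, Cycles and connectivity in graphs, \emph{Canad. J. Math.} 19 (1967), 1319--1328.

\bibitem{Woodall} D.~R.~Woodall, The binding number of a graph and its Anderson number, \emph{J. Combin. Theory Ser. B} 15 (1973), 225--255.

\end{thebibliography}

\end{document}
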